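\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{A $(p,q)$-theorem for flats of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $(p,q)$-theorem holds for points, by Alon and Kleitman (1992), and for hyperplanes, by Alon and Kalai (1995), but it fails already for lines in $\R^3$. We determine how much larger the piercing flats have to be for the theorem to hold. Let $0\leq k<d$ and $p\geq q>(k+1)(d-k)$, and let $\cF$ be a finite family of convex sets in $\R^d$ such that among any $p$ members, some $q$ are met by a common $k$-flat. We show that $\cF$ can be pierced by $p^{O_d(1)}$ flats of codimension $\lfloor d/(k+1)\rfloor$. This codimension is best possible for all $d,k,p$ and $q$.

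We also settle the corresponding problem for weak $\varepsilon$-nets. The convex sets that meet an $\varepsilon$-fraction of a given finite collection of $k$-flats can be pierced by boundedly many flats of codimension $\lfloor d/(k+1)\rfloor$, and no larger codimension works. For lines, the threshold is at flats of dimension $\lceil d/2\rceil$.
\end{abstract}

\section{Introduction}

By \emph{Helly's theorem} \cite{Helly}, finitely many convex sets in $\R^d$ have a common point as soon as any $d+1$ of them do. A recurring question in discrete geometry is what remains of this principle when points are replaced by \emph{$k$-flats}, that is, affine subspaces of dimension $k$; see the survey \cite{BK}. Say that some sets are \emph{crossed} by a flat if the flat meets each of them, and that a family is \emph{pierced} by a collection of flats if every member meets at least one of the flats. The members of our families are always nonempty.

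The exact analog of Helly's theorem fails for lines in the plane, as observed by Santal\'o \cite{Santalo}. The \emph{$(p,q)$-theorem} is more robust. Say that a family has the \emph{$(p,q)$-property for $k$-flats} if among any $p$ of its members, some $q$ are crossed by a $k$-flat. Confirming a conjecture of Hadwiger and Debrunner \cite{HD}, Alon and Kleitman \cite{AKl} proved that for $p\geq q\geq d+1$, a finite family of convex sets in $\R^d$ with the $(p,q)$-property for points can be pierced by boundedly many points. Alon and Kalai \cite{AKa} proved the same statement with hyperplanes in place of points.

Between these two extremes, the known general results are negative. Alon, Kalai, Matou\v{s}ek, and Meshulam \cite{AKMM} constructed arbitrarily large families of convex sets in $\R^3$ in which any $p$ members are crossed by a line, but no $p+4$ are. Positive results have been obtained under additional assumptions, for instance for balls and fat sets by Jung and P\'alv\"olgyi \cite{JP}, and for intersecting sets by Mart\'inez-Sandoval, Rold\'an-Pensado, and Rubin \cite{MRR} and by Rubin \cite{Rubin}.

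This leaves the following problem. What is the smallest $m$ such that the $(p,q)$-property for $k$-flats, with $q$ large in terms of $d$, guarantees that the family can be pierced by boundedly many $m$-flats? Projecting to $\R^{k+1}$ and applying the theorem of Alon and Kalai shows that hyperplanes suffice. We are not aware of a better upper bound for any $k\geq 1$. Our first two theorems show that the answer is $m=d-\lfloor d/(k+1)\rfloor$.

\begin{theorem}\label{thm:pq}
For every positive integer $d$, there exists $C=C(d)$ such that the following holds. Let $0\leq k<d$ and $p\geq q\geq (k+1)(d-k)+1$. Every finite family of convex sets in $\R^d$ with the $(p,q)$-property for $k$-flats can be pierced by at most $p^C$ flats of codimension $\lfloor d/(k+1)\rfloor$.
\end{theorem}

For $k=0$ and $k=d-1$, the condition on $q$ reads $q\geq d+1$, so we recover the theorems of Alon and Kleitman and of Alon and Kalai. For every $k\geq 1$, smaller flats do not suffice, even under a much stronger hypothesis.

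\begin{theorem}\label{thm:sharp}
Let $1\leq k<d$, and let $p$ and $s$ be positive integers. There exists a finite family of convex polytopes in $\R^d$ such that any $p$ members are crossed by a $k$-flat, but the family cannot be pierced by $s$ flats of codimension $\lfloor d/(k+1)\rfloor+1$.
\end{theorem}

For example, if any $2d-1$ members of a finite family of convex sets in $\R^d$ are crossed by a line, then the family can be pierced by $O_d(1)$ flats of dimension $\lceil d/2\rceil$. In particular, boundedly many planes suffice in $\R^4$, while they do not in $\R^5$. We do not claim that the range of $q$ in Theorem \ref{thm:pq} is optimal for $0<k<d-1$, and we make no attempt to optimize $C$, which comes from Ramsey-type arguments.

\subsection{Weak \texorpdfstring{$\varepsilon$}{epsilon}-nets for flats}

Let $\cE$ be a finite multiset of $k$-flats in $\R^d$. A \emph{weak $\varepsilon$-net} for $\cE$ is a collection of flats that pierces every convex set meeting at least $\varepsilon|\cE|$ members of $\cE$. Weak $\varepsilon$-nets consisting of boundedly many $k$-flats exist for $k=0$, by Alon, B\'ar\'any, F\"uredi, and Kleitman \cite{ABFK}, and for $k=d-1$, by Alon and Kalai \cite{AKa}. B\'ar\'any conjectured the same for lines in $\R^3$ (see \cite{BK,CGH}). This was disproved by Cheong, Goaoc, and Holmsen \cite{CGH}, who showed that boundedly many lines do not suffice in any dimension $d\geq 3$. We find the exact dimension at which bounded nets appear.

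\begin{theorem}\label{thm:net}
Let $0\leq k<d$ and $\varepsilon\in(0,1)$. Every finite multiset of $k$-flats in $\R^d$ has a weak $\varepsilon$-net consisting of at most $(2/\varepsilon)^{C}$ flats of codimension $\lfloor d/(k+1)\rfloor$, where $C=C(d)$. For flats of any larger codimension, there is no bound on the size of the net in terms of $d$ and $\varepsilon$.
\end{theorem}

\subsection{A Fractional Helly theorem for flats}

The Fractional Helly theorem of Katchalski and Liu \cite{KL} has an analog for hyperplanes \cite{AKa}, and the construction of \cite{AKMM} shows that it has none for lines in $\R^3$. On the way to Theorem \ref{thm:pq}, we prove the following substitute.

\begin{theorem}\label{thm:fractional}
Let $0\leq k<d$, $q=(k+1)(d-k)+1$ and $\alpha\in(0,1]$. Let $\cF$ be a family of $n\geq q$ convex sets in $\R^d$ in which at least $\alpha\binom{n}{q}$ of the $q$-element subfamilies are crossed by a $k$-flat. Then some flat of codimension $\lfloor d/(k+1)\rfloor$ meets at least $(\alpha/2)^{C}n$ members of $\cF$, where $C=C(d)$.
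\end{theorem}

We use the strategy by which Frankl, Jung, and Tomon \cite{FJT} proved the Quantitative Fractional Helly theorem, and which goes back in part to B\'ar\'any and Matou\v{s}ek \cite{BM}. One first proves a weak colorful theorem about large complete multipartite configurations by repeated use of Ramsey's theorem. Supersaturation then supplies many such configurations, and a fractional Helly theorem for larger tuples finishes the proof.

For flats of intermediate dimension, the fractional Helly theorem needed in the last step is not available, and neither are the weak $\varepsilon$-nets used by Alon and Kleitman. Both tools do exist for simplices, because these have bounded complexity. We therefore prove a weak colorful theorem whose conclusion is about \emph{independently chosen simplices} inside the convex sets. A fixed point argument, which takes the place of linear programming duality, then selects one simplex in each member of the family.

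\section{Preliminaries}

In this section, we state the tools from Ramsey theory, real algebraic geometry and convexity that we use. For the rest of the paper, we fix $0\leq k<d$ and write
$$c=\left\lfloor \frac{d}{k+1}\right\rfloor,\qquad q=(k+1)(d-k)+1.$$
It is enough to prove Theorem \ref{thm:pq} for this value of $q$.

A \emph{subgrid of side $M$} of $[N]^q$ is a product of $q$ subsets of $[N]$, each of size $M$. We identify it with $[M]^q$ in the order preserving way. The first lemma can be found in \cite{GRS}.

\begin{lemma}[Product Ramsey theorem]\label{lemma:ramsey}
For all positive integers $h,r,M$ there exists $N$ with the following property. If the subgrids of side $h$ of $[N]^q$ are colored with $r$ colors, then there is a subgrid of side $M$ in which all subgrids of side $h$ have the same color.
\end{lemma}

Fishburn and Graham \cite{FG} proved that every linear order on a large grid is lexicographic on a large subgrid, up to permuting and reversing the coordinates. We only need the leading coordinate. Breaking ties arbitrarily, we get the following.

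\begin{lemma}[Fishburn and Graham \cite{FG}]\label{lemma:lex}
For every $M$ there exists $N$ with the following property. For every $g:[N]^q\to\R$, there is a subgrid of side $M$, a coordinate $e\in[q]$ and a sign $\sigma\in\{-1,1\}$ such that $\sigma g(\tau)\leq \sigma g(\tau')$ for all $\tau,\tau'$ in the subgrid with $\tau_e<\tau'_e$.
\end{lemma}

The next bound is due to Oleinik and Petrovskii, Milnor, Thom, and Warren, see \cite[Section 6.2]{MatBook}.

\begin{lemma}[Sign patterns]\label{lemma:signs}
Any $T\geq 1$ real polynomials of degree at most $h$ in $D$ variables have $O_{D,h}(T^D)$ sign patterns.
\end{lemma}

By a \emph{simplex} we mean the convex hull of at most $d+1$ points of $\R^d$, so it may be degenerate or empty. A nonempty simplex is described by $d(d+1)$ real numbers, and so is a flat, being the zero set of $d$ affine functions. By the Tarski--Seidenberg theorem, whether the two meet is decided by the signs of a fixed finite list of polynomials in these numbers. Hence Lemma \ref{lemma:signs} gives part (i) of the following lemma. With the roles exchanged, it shows that the ranges which simplices define on flats have VC-dimension $O_d(1)$. Part (ii) is then the $\varepsilon$-net theorem of Haussler and Welzl \cite{HW}, see also \cite[Chapter 10]{MatBook}.

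\begin{lemma}\label{lemma:simplices}
\begin{itemize}
\item[(i)] For any simplices $P_1,\dots,P_T$ in $\R^d$, there are $O_d(T^{d(d+1)})$ sets of the form $\{j\in[T]:F\cap P_j\neq\emptyset\}$, where $F$ is a flat.
\item[(ii)] Let $\nu$ be a probability measure on a finite set $\cL$ of flats, and let $\delta\in(0,1]$. Then $O_d(\delta^{-1}\log(2/\delta))$ members of $\cL$ pierce all simplices that meet a $\nu$-random flat with probability at least $\delta$.
\end{itemize}
\end{lemma}

We use supersaturation in the following standard form, which follows by applying Jensen's inequality once in each coordinate.

\begin{lemma}[Supersaturation]\label{lemma:saturation}
Let $\mu$ be a probability measure on a finite set $X$, and let $H\subset X^q$ satisfy $\mu^q(H)\geq\alpha$. Choose $x^i_j\in X$ for $i\in[q]$, $j\in[N]$ independently according to $\mu$. Then, with probability at least $\alpha^{N^q}$, we have $(x^1_{\tau_1},\dots,x^q_{\tau_q})\in H$ for every $\tau\in[N]^q$.
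\end{lemma}

\begin{lemma}[Kakutani \cite{Kakutani}]\label{lemma:kakutani}
Let $X$ be a nonempty compact convex set in a Euclidean space. Let $\Phi$ assign a nonempty convex set $\Phi(x)\subset X$ to each $x\in X$, and assume that the graph of $\Phi$ is closed. Then $x\in\Phi(x)$ for some $x\in X$.
\end{lemma}

The next observation is the source of the number $c$, both in the upper and in the lower bound. An \emph{extreme vector} of a linear subspace $V\subset\R^n$ is a nonzero vector on an extreme ray of the cone $V\cap\R^n_{\geq0}$.

\begin{lemma}\label{lemma:blocks}
Let $V\subset \R^n$ be a linear subspace of dimension $h\geq 1$.
\begin{itemize}
\item[(i)] Every extreme vector spans $\{x\in V: x_a=0\text{ for all }a\in I\}$ for some set $I$ of $h-1$ coordinates. In particular, there are at most $2^n$ extreme vectors up to scaling.
\item[(ii)] If $y\in V$ has positive coordinates, then the coordinates can be partitioned into at most $h$ blocks with the following property. For each block there is an extreme vector $u$ such that $y_a/h\leq u_a\leq y_a$ for every $a$ in the block.
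\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the usual description of the extreme rays of a pointed polyhedral cone. By Carath\'eodory's theorem for cones, $y$ is a sum of at most $h$ extreme vectors. To get (ii), assign each coordinate to a summand that is largest in that coordinate.
\end{proof}

Finally, we can pass between finite and infinite families by compactness.

\begin{lemma}\label{lemma:compact}
Let $\cF$ be a family of compact sets in $\R^d$. If every finite subfamily can be pierced by at most $s$ flats of a given dimension, then so can $\cF$.
\end{lemma}

\begin{proof}
Let $X$ be the one-point compactification of the space of these flats, where the added point is regarded as meeting no set. The flats meeting a given compact set form a compact subset of $X$. So for each $A\in\cF$, the $s$-tuples that pierce $A$ form a closed subset of $X^s$. These closed sets have the finite intersection property, hence they have a common element.
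\end{proof}

\section{A weak colorful theorem for flats}

The aim of this section is Lemma \ref{lemma:colorful}. Suppose that we have $q$ large families, and that every colorful selection is crossed by a $k$-flat. For each color, we find coordinates in which all ratios grow rapidly over the crossing points. By Lemma \ref{lemma:blocks}, the ratios among some $c+1$ of these coordinates are determined by the $k$-flat up to a constant factor. A $k$-flat has only $q-1$ degrees of freedom, so for some color, the growth of these ratios is driven entirely by the other colors. We can then prescribe the $c$ ratios simultaneously in many members of that color, which gives a flat of codimension $c$.

We start with the coordinates. Say that a positive function $g$ on a grid is \emph{$K$-steep in direction $e\in[q]$} if $g(\tau')\geq Kg(\tau)$ whenever $\tau_e<\tau'_e$. Note that nothing is assumed about the other coordinates of $\tau$ and $\tau'$, and that steepness is inherited by subgrids. The following lemma is a version for grids of the fact that long point sequences contain subsequences that grow rapidly in suitable coordinates; see Bukh, Loh, and Nivasch \cite{BLN} and P\'or \cite{Por}.

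\begin{lemma}\label{lemma:coordinates}
For all positive integers $K,M$ there exists $N$ such that the following holds. Let $y_\tau\in\R^d$ for $\tau\in[N]^q$ be points, any $d+1$ of which are affinely independent. Then there is a subgrid of side $M$ and a basis $f_0,\dots,f_d$ of the affine functions on $\R^d$ such that, on this subgrid,
\begin{itemize}
\item $f_a(y_\tau)>0$ for all $a$ and $\tau$,
\item for all $a<b$, the function $\tau\mapsto f_b(y_\tau)/f_a(y_\tau)$ is $K$-steep in some direction.
\end{itemize}
\end{lemma}

\begin{proof}
We pass to a subgrid a bounded number of times, and we take $N$ so large that all these subgrids are as large as needed. Write $\tau\prec\tau'$ if $\tau_e<\tau'_e$ for every $e$. The chains $\tau^1\prec\dots\prec\tau^{d+3}$ are the diagonals of the subgrids of side $d+3$.

Take such a chain, and let $0\leq a\leq d-1$. The $d-1$ points of the chain not indexed by $\tau^{a+1},\dots,\tau^{a+4}$ span a flat of codimension 2 (the empty set if $d=1$). The hyperplanes containing this flat form a pencil, and the remaining four points lie on four distinct members of it. Let $\varphi_1,\dots,\varphi_4$ be the values of a projective coordinate of the pencil on these members, in the order of the chain. Call the chain \emph{$a$-good} if the cross-ratio
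$$\chi=\frac{(\varphi_3-\varphi_1)(\varphi_4-\varphi_2)}{(\varphi_2-\varphi_1)(\varphi_4-\varphi_3)}$$
is at least 2. By Lemma \ref{lemma:ramsey}, we may assume that for each $a$, either all chains are $a$-good or none is.

We show that there is an $a$-good chain. Take a chain of length $d+16$, and fix its first $a$ and last $d-1-a$ elements. The other 17 elements give distinct members of one pencil. Choose a coordinate that is finite on all of them. By the Erd\H{o}s--Szekeres theorem, five of the 17 values form a monotone subsequence. Let $\gamma_1,\dots,\gamma_4>0$ be its consecutive gaps. The first four and the last four of the five values have cross-ratios
$$(1+\gamma_2/\gamma_1)(1+\gamma_2/\gamma_3)\qquad\text{and}\qquad(1+\gamma_3/\gamma_2)(1+\gamma_3/\gamma_4),$$
one of which is at least 2. Therefore, every chain is $a$-good for every $a$.

Let $u^1\prec\dots\prec u^d$ be the first $d$ and $v^d\prec\dots\prec v^1$ the last $d$ elements of the diagonal of the grid, and pass to the subgrid of those $\tau$ with $u^d\prec\tau\prec v^d$. For $0\leq a\leq d$, let $f_a$ be a nonzero affine function vanishing at the $d$ points indexed by $u^1,\dots,u^a,v^1,\dots,v^{d-a}$. It vanishes at no other point $y_\tau$. For $a<d$, we have $f_a(y_{u^{a+1}})\neq0$ and $f_b(y_{u^{a+1}})=0$ for all $b>a$, so these functions form a basis. By Lemma \ref{lemma:ramsey} with $h=1$, and after changing signs, we may assume that they are all positive on the subgrid.

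Let $\tau\prec\tau'$ be in the subgrid, and consider the $a$-good chain
$$u^1\prec\dots\prec u^{a+1}\prec\tau\prec\tau'\prec v^{d-a}\prec\dots\prec v^1.$$
The function $f_{a+1}/f_a$ is a projective coordinate of its pencil, for which $\varphi_1=0$ and $\varphi_4=\infty$. Thus $\varphi_3/\varphi_2=\chi\geq2$. Multiplying such inequalities, we see that for all $a<b$, the function $g_{ab}(\tau)=f_b(y_\tau)/f_a(y_\tau)$ satisfies
\begin{equation}\label{eq:double}
g_{ab}(\tau')\geq 2g_{ab}(\tau)\qquad\text{whenever }\tau\prec\tau'.
\end{equation}

Now apply Lemma \ref{lemma:lex} to each $g_{ab}$ in turn. By \eqref{eq:double}, the sign is always $\sigma=1$. Lastly, keep only every $(K+2)$-nd value of each coordinate. Let $e$ be the leading coordinate of $g_{ab}$, and let $\tau,\tau'$ be remaining elements with $\tau_e<\tau'_e$. Before the last step, the diagonal contained a chain $\rho^0\prec\dots\prec\rho^K$ whose $e$-th coordinates lie strictly between $\tau_e$ and $\tau'_e$. Hence
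$$g_{ab}(\tau')\geq g_{ab}(\rho^K)\geq 2^Kg_{ab}(\rho^0)\geq Kg_{ab}(\tau).\qedhere$$
\end{proof}

For $i\in[q]$, an \emph{$i$-star} is a sequence of $c+1$ elements of $[N]^q$ that agree in the $i$-th coordinate and are pairwise different in each of the other coordinates. Two stars are \emph{disjoint} if every element of the first differs from every element of the second in all $q$ coordinates.

\begin{lemma}[Weak colorful theorem for flats]\label{lemma:colorful}
For every positive integer $m$, there exists $N=N(d,m)$ such that the following holds. For each $\tau\in[N]^q$, let $E_\tau$ be a $k$-flat in $\R^d$, and let $y^1_\tau,\dots,y^q_\tau\in E_\tau$. Then there exist $i\in[q]$, pairwise disjoint $i$-stars $S_1,\dots,S_m$, and a flat of codimension $c$ that meets $\conv\{y^i_\tau:\tau\in S_l\}$ for every $l\in[m]$.
\end{lemma}

\begin{proof}
There are finitely many choices for $i$ and the stars, and the flats of codimension $c$ meeting a closed ball form a compact set. So the conclusion is preserved under taking limits of the points. By translating each $E_\tau$ together with its points by a small generic vector, we may therefore assume that for each $i$, any $d+1$ of the points $y^i_\tau$ are affinely independent. After a generic change of coordinates, every $E_\tau$ is the graph of an affine map $\R^k\to\R^{d-k}$. Such a flat $E$ is described by $(k+1)(d-k)=q-1$ parameters. The linear span $\widehat E\subset\R^{d+1}$ of $\{1\}\times E$ has a basis of $k+1$ vectors that depend affinely on these parameters. We regard affine functions on $\R^d$ as linear functions on $\R^{d+1}$.

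Let $K=9d^2$, and let $M\geq(c+1)m$ be sufficiently large with respect to $d$. Apply Lemma \ref{lemma:coordinates} to the points $y^i_\tau$ for $i=1,\dots,q$ in turn. We get a large subgrid on which its conclusion holds for every $i$, with some basis $f^i_0,\dots,f^i_d$.

Given $i$ and $\tau$, apply Lemma \ref{lemma:blocks} to the subspace $\widehat E_\tau$ and the vector $(1,y^i_\tau)$, in the coordinates $f^i_0,\dots,f^i_d$. One of the blocks has at least $\lceil (d+1)/(k+1)\rceil=c+1$ elements. Let $B_i$ be a set of $c+1$ of them, and let $I_i$ be a set of $k$ coordinates that determines the extreme vector of this block as in Lemma \ref{lemma:blocks}(i). By Lemma \ref{lemma:ramsey}, we can pass to a subgrid $[M]^q$ on which the sets $B_i$ and $I_i$ do not depend on $\tau$.

For $a\in B_i$, let $\Delta^i_a(E)$ be the determinant of the values that the $k$ functions $f^i_b$, $b\in I_i$, and the function $f^i_a$ take on the basis of $\widehat E$. This is a polynomial of degree at most $k+1$ in the parameters of $E$. By Cramer's rule, the numbers $\Delta^i_a(E_\tau)$ are the coordinates of the extreme vector, up to a common nonzero factor. So for all $a,b\in B_i$ and $\tau\in[M]^q$,
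\begin{equation}\label{eq:compare}
\frac{1}{k+1}\cdot\frac{f^i_b(y^i_\tau)}{f^i_a(y^i_\tau)}\leq\frac{\Delta^i_b(E_\tau)}{\Delta^i_a(E_\tau)}\leq(k+1)\cdot\frac{f^i_b(y^i_\tau)}{f^i_a(y^i_\tau)}.
\end{equation}

\begin{claim}
There exists $i\in[q]$ such that for all $a<b$ in $B_i$, the function $\tau\mapsto f^i_b(y^i_\tau)/f^i_a(y^i_\tau)$ is $K$-steep in a direction other than $i$.
\end{claim}

\begin{proof}
Otherwise, for every $i$ there are $a<b$ in $B_i$ for which this function is $K$-steep in direction $i$. Let $g_i(\tau)=\Delta^i_b(E_\tau)/\Delta^i_a(E_\tau)$. As $K>(k+1)^2$, it follows from \eqref{eq:compare} that $0<g_i(\tau)<g_i(\tau')$ whenever $\tau_i<\tau'_i$. So for each $j\in[M-1]$, there is $\theta_{ij}>0$ such that $g_i(\tau)<\theta_{ij}$ if $\tau_i\leq j$, and $g_i(\tau)>\theta_{ij}$ if $\tau_i>j$. The signs of the $q(M-1)$ polynomials $(\Delta^i_b)^2-\theta_{ij}^2(\Delta^i_a)^2$ at $E_\tau$ then determine $\tau$, so they have at least $M^q$ sign patterns. But these polynomials have $q-1$ variables, so Lemma \ref{lemma:signs} allows only $O_d(M^{q-1})$ patterns. This is a contradiction for large $M$.
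\end{proof}

Fix such an $i$. Write $y_\tau=y^i_\tau$, and let $h_0,\dots,h_c$ be the functions $f^i_a$, $a\in B_i$, in increasing order of $a$. For $l\in[m]$ and $0\leq j\leq c$, let $\tau(l,j)\in[M]^q$ have $i$-th coordinate $l$, and all other coordinates equal to $jm+l$. Then the sequences $S_l=(\tau(l,0),\dots,\tau(l,c))$ are pairwise disjoint $i$-stars.

Let $a\in[c]$. By the claim, every value of $h_a/h_{a-1}$ at a point $y_{\tau(l,j)}$ with $j\geq a$ is at least $K$ times every value at a point $y_{\tau(l',j')}$ with $j'<a$. Multiplying $h_1,\dots,h_c$ by suitable positive constants one after the other, we can thus arrange that for all $a$ and $l$,
$$\frac{h_a(y_{\tau(l,j)})}{h_{a-1}(y_{\tau(l,j)})}\geq 3d\quad\text{if }j\geq a,\qquad \frac{h_a(y_{\tau(l,j)})}{h_{a-1}(y_{\tau(l,j)})}\leq \frac1{3d}\quad\text{if }j<a.$$
It follows that at $y_{\tau(l,j)}$, the value of $h_j$ is at least $3d$ times the value of any other $h_a$.

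Let $F=\{x\in\R^d:h_0(x)=\dots=h_c(x)\}$, and fix $l$. The matrix with entries $h_a(y_{\tau(l,j)})/h_j(y_{\tau(l,j)})$, where $0\leq a,j\leq c$, differs from the identity by at most $c/(3d)\leq1/3$ in the $\ell_\infty$ operator norm. Hence its inverse maps the all-ones vector to a vector with entries in $[1/2,3/2]$. In other words, the all-ones vector is a positive combination of the columns, which means that $F$ contains a convex combination of $y_{\tau(l,0)},\dots,y_{\tau(l,c)}$. Finally, $F$ is nonempty and is the zero set of $c$ linearly independent affine functions, so it has codimension $c$.
\end{proof}

\section{Fractional Helly for flats}

In this section, we prove Theorem \ref{thm:fractional} in a stronger form, in which the flat meets a random simplex inside a random member of the family.

Let $\cF$ be a finite family of convex sets in $\R^d$. Call a sequence $(A_1,\dots,A_q)\in\cF^q$ \emph{good} if its terms are crossed by a $k$-flat; repetitions are allowed. For each good sequence, fix such a flat $E$, and for each $i\in[q]$ fix a point of $E\cap A_i$, which we call the \emph{$i$-th point} of the sequence.

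Let $W=(\cF^{q-1})^{c+1}$. Given $i\in[q]$, $A\in\cF$ and $w=(w_0,\dots,w_c)\in W$, insert $A$ into each $w_j$ at position $i$. Let $P_i(A,w)$ be the convex hull of the $i$-th points of those resulting sequences that are good. Then $P_i(A,w)$ is a simplex contained in $A$. If $\mu$ is a probability measure on $\cF$, then a \emph{$\mu$-random} element of $\cF^q$, of $W$, or of $\cF\times W$ is one whose entries are all chosen independently according to $\mu$.

\begin{lemma}\label{lemma:random}
There exists $C_0=C_0(d)$ such that the following holds. Suppose that a $\mu$-random element of $\cF^q$ is good with probability at least $\alpha>0$. Then there exist $i\in[q]$ and a flat $F$ of codimension $c$ such that for $\mu$-random $(A,w)$, the flat $F$ meets $P_i(A,w)$ with probability at least $(\alpha/2)^{C_0}$.
\end{lemma}

\begin{proof}
Let $m=d(d+1)+1$, and let $N=N(d,m)$ be given by Lemma \ref{lemma:colorful}. Choose $A^i_j\in\cF$ for $i\in[q]$, $j\in[N]$ independently according to $\mu$. By Lemma \ref{lemma:saturation}, all sequences $(A^1_{\tau_1},\dots,A^q_{\tau_q})$ are good with probability at least $\alpha^{N^q}$. When this happens, Lemma \ref{lemma:colorful} applies to the flats and points that we fixed for them.

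There are $O_d(1)$ choices for $i$ and the stars $S_1,\dots,S_m$. For a fixed choice, each star determines a pair $(A,w)$. The entries of these $m$ pairs occupy distinct positions in our sample, so the pairs are independent and $\mu$-random. By the union bound, there is therefore an $i$ such that $m$ independent copies of the random simplex $P=P_i(A,w)$ are crossed by a flat of codimension $c$ with probability $\gamma=\Omega_d(\alpha^{N^q})$.

We finish with the argument of Matou\v{s}ek \cite{MatVC}. Let $T\geq m$, and suppose that every flat of codimension $c$ meets $P$ with probability less than $1/(2T)$. Let $P^1,\dots,P^T$ be independent copies of $P$. For every $m$-element set $J\subset[T]$, choose, if possible, a flat $F_J$ of codimension $c$ that crosses the simplices $P^j$, $j\in J$, and depends only on them. If $F_J$ exists, then it misses all the other simplices with conditional probability at least $1/2$. So with probability at least $\gamma/2$, the set $J$ is among the sets counted in Lemma \ref{lemma:simplices}(i). Taking expectations, we get
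$$\frac{\gamma}{2}\binom{T}{m}=O_d(T^{m-1}).$$
This fails for some $T=O_d(1/\gamma)$. Hence some flat of codimension $c$ meets $P$ with probability $\Omega_d(\gamma)$, which is at least $(\alpha/2)^{C_0}$ for a suitable $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fractional}]
Let $\mu$ be the uniform measure on $\cF$. A $\mu$-random sequence is good with probability at least $\alpha\binom nq q!/n^q\geq\alpha q^{-q}$. As $P_i(A,w)\subset A$, the flat given by Lemma \ref{lemma:random} meets at least $(\alpha q^{-q}/2)^{C_0}n$ members of $\cF$.
\end{proof}

\section{The \texorpdfstring{$(p,q)$}{(p,q)}-theorem and weak nets}

We now deduce Theorem \ref{thm:pq} and the first half of Theorem \ref{thm:net}. To apply Lemma \ref{lemma:simplices}(ii), we need a single measure on flats such that every member of $\cF$ contains a simplex that is met with large probability. The probability in Lemma \ref{lemma:random} is not linear in $\mu$, so we use Kakutani's theorem instead of linear programming duality.

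\begin{lemma}\label{lemma:pierce}
There exists $C_1=C_1(d)$ such that the following holds. Let $\alpha>0$, and let $\cF$ be a finite family of convex sets in $\R^d$. Suppose that for every probability measure $\mu$ on $\cF$, a $\mu$-random element of $\cF^q$ is good with probability at least $\alpha$. Then $\cF$ can be pierced by at most $(2/\alpha)^{C_1}$ flats of codimension $c$.
\end{lemma}

\begin{proof}
Let $\beta=(\alpha/2)^{C_0}$. There are finitely many simplices $P_i(A,w)$. So there is a finite set $\cL$ of flats of codimension $c$ such that every flat of codimension $c$ meets exactly the same ones among these simplices as some member of $\cL$. For probability measures $\mu$ on $\cF$ and $\nu$ on $\cL$, define
$$g(A;\mu,\nu)=\sum_{i=1}^q\mathbb{P}\big(F\cap P_i(A,w)\neq\emptyset\big),\qquad G(\mu,\nu)=\sum_{A\in\cF}\mu(A)\,g(A;\mu,\nu),$$
where $w$ is $\mu$-random, $F$ is $\nu$-random, and the two are independent. Both functions are continuous in $(\mu,\nu)$ and linear in $\nu$. By Lemma \ref{lemma:random}, we have $\max_\nu G(\mu,\nu)\geq\beta$ for every $\mu$.

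Let $\Phi(\mu,\nu)$ be the set of pairs $(\mu',\nu')$ such that $\mu'$ is supported on the sets $A$ minimizing $g(A;\mu,\nu)$, and $\nu'$ maximizes $G(\mu,\cdot)$. This set is nonempty and convex, and the graph of $\Phi$ is closed by continuity. So Lemma \ref{lemma:kakutani} gives a pair $(\mu,\nu)\in\Phi(\mu,\nu)$, for which
$$\min_{A\in\cF}g(A;\mu,\nu)=G(\mu,\nu)=\max_{\nu'}G(\mu,\nu')\geq\beta.$$
By averaging, for every $A\in\cF$ there are $i$ and $w$ such that the simplex $P_i(A,w)\subset A$ meets a $\nu$-random flat with probability at least $\beta/q$. By Lemma \ref{lemma:simplices}(ii), these simplices are pierced by $O_d(\beta^{-1}\log(2/\beta))$ members of $\cL$. The same flats pierce $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
Let $\cF$ have the $(p,q)$-property for $k$-flats. A sequence of $pq$ members of $\cF$ has either $q$ equal terms or $p$ distinct terms. In both cases, it has a good subsequence of length $q$. By the union bound, a $\mu$-random element of $\cF^q$ is thus good with probability at least $(pq)^{-q}$, whatever $\mu$ is. The theorem follows from Lemma \ref{lemma:pierce}, as $p\geq q\geq2$.
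\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:net}]
Let $\cE$ be the given multiset, and let $\cF$ be a finite family of convex sets, each meeting at least $\varepsilon|\cE|$ members of $\cE$. For any probability measure $\mu$ on $\cF$, some $E\in\cE$ crosses a subfamily of measure at least $\varepsilon$. So Lemma \ref{lemma:pierce} applies with $\alpha=\varepsilon^q$. By Lemma \ref{lemma:compact}, the resulting bound also holds for the family of all convex polytopes that meet at least $\varepsilon|\cE|$ members of $\cE$. Every convex set that meets this many members contains such a polytope.
\end{proof}

\section{Optimality of the codimension}

In this section, we prove Theorem \ref{thm:sharp} and the second half of Theorem \ref{thm:net}. Both follow from the next lemma. Our $k$-flats are rulings of a Segre variety. For lines in $\R^3$, they are the rulings of a quadric, as in the construction of Cheong, Goaoc, and Holmsen \cite{CGH}. We place them at exponentially separated positions, in the spirit of the stretched grid of Bukh, Matou\v{s}ek, and Nivasch \cite{BMN}, so that sums can be replaced by their largest terms.

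\begin{lemma}\label{lemma:construction}
Let $k\geq1$. For every positive integer $s$, there exists $b=b(d,s)$ such that the following holds for every $N>b$. There are $k$-flats $E_1,\dots,E_N$ in $\R^d$ such that for any $s$ flats of codimension $c+1$, some convex polytope is disjoint from these $s$ flats and meets $E_t$ for all but at most $b$ indices $t$.
\end{lemma}

\begin{proof}
Let $r=c+1$ and $n=(k+1)r$, so that $n\geq d+1$. It is enough to carry out the construction in $\R^{n-1}$, for flats of codimension $r$. Indeed, a generic affine surjection $\R^{n-1}\to\R^d$ maps the flats $E_t$ to $k$-flats, and preimages of flats have the same codimension. We identify $\R^{n-1}$ with the hyperplane of $\R^n$ on which the coordinates sum to 1, and we represent each flat by its linear span. Index the coordinates of $\R^n$ by the pairs $(a,j)$ with $a\in[r]$ and $0\leq j\leq k$.

Let $b_0=(s2^nn^2+1)^r$, $b=2rb_0$ and $Q=4n$. Define
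$$\lambda_i=Q^{(N+2)i}\,n\log(nN)\quad\text{for }0\leq i\leq b_0,\qquad\qquad \Lambda=10nQ^{N+1}\lambda_{b_0},$$
where $\log$ is the natural logarithm. For $t\in[N]$, let $E_t$ be given by the $(k+1)$-dimensional subspace of the vectors $x$ with
$$x_{a,j}=\sigma_j\,e^{at\Lambda}\qquad\text{for some }\sigma_0,\dots,\sigma_k\in\R.$$

Now let $V_1,\dots,V_s\subset\R^n$ be subspaces of dimension $n-r$. Let $R$ be the set of numbers $\log(u_\xi/u_\eta)$, where $u$ is an extreme vector of one of these subspaces, and $\xi,\eta$ are coordinates in the support of $u$. Let $Z$ be the set of sums of at most $r$ elements of $R$, with repetitions allowed. Both sets are symmetric about 0, and $|Z|\leq b_0$ by Lemma \ref{lemma:blocks}(i). We make three choices.

\begin{itemize}
\item The $b_0+1$ intervals $[\lambda_i,Q^{N+1}\lambda_i]$ are disjoint, so one of them contains no element of $Z$. Denote it by $[\lambda,\Gamma]$, and let $g_t=\lambda Q^t$ for $t\in[N]$. Note that $ng_t\leq\Gamma/4$ and $\Lambda\geq10n\Gamma$.
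\item Let $T$ be the set of those $t\in[N]$ for which $|ht\Lambda-z|>\Lambda/2$ for all $h\in[r]$ and $z\in Z$. Each pair $(h,z)$ excludes at most two values of $t$, so $|T|\geq N-b$.
\item Let $X$ be larger than $rN\Lambda+\log n+\max_{z\in Z}|z|$.
\end{itemize}
For $t\in T$, define the vector $y^t$ by
$$y^t_{a,j}=\exp\big(at\Lambda+j(X+g_t)\big).$$
After normalization, $y^t$ is a point of $E_t$. We show that the convex hull of these points is the desired polytope. Assume to the contrary that $y=\sum_{t\in T'}\theta_ty^t$ lies in one of $V_1,\dots,V_s$, where $\emptyset\neq T'\subset T$ and all $\theta_t$ are positive.

By Lemma \ref{lemma:blocks}(ii), the coordinates can be partitioned into at most $n-r$ blocks such that $\log(y_\xi/y_\eta)$ is within $\log n$ of an element of $R$ whenever $\xi$ and $\eta$ are in the same block. If $j>j'$, then $y^t_{a,j}\geq e^{X-rN\Lambda}y^t_{a',j'}$ for all $a,a',t$, and so the same inequality holds for $y$. By the choice of $X$, the index $j$ is therefore constant on each block.

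Take a spanning tree on each block. These trees have at least $r$ edges in total. Regard an edge between $(a,j)$ and $(a',j)$ as an edge between $a$ and $a'$ with label $j$. We get a loopless multigraph with $r$ vertices and at least $r$ edges, so it contains a cycle, possibly of length 2. The edges with a given label form a forest, so the cycle has at least two labels. Replace each maximal subpath of the cycle that has only one label by a single edge. We obtain distinct $a_1,\dots,a_l\in[r]$ and labels $j_1,\dots,j_l$, where $2\leq l\leq r$ and indices are taken modulo $l$, such that $j_{i-1}\neq j_i$, and $(a_i,j_i)$ and $(a_{i+1},j_i)$ are in the same block.

Define
$$Y_{a,j}=\max_{t\in T'}\,(\log\theta_t+at\Lambda+jg_t),$$
and let $t(a,j)$ be an index attaining the maximum. Then $|Y_{a,j}-Y_{a,j'}|\leq\Gamma$ for all $a,j,j'$. Moreover, $0\leq\log y_{a,j}-jX-Y_{a,j}\leq\log N$, so for every $i$,
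\begin{equation}\label{eq:edge}
Y_{a_{i+1},j_i}-Y_{a_i,j_i}\ \text{ is within }\log(nN)\leq\lambda/n\text{ of an element of }R.
\end{equation}

\begin{claim}
If $a<a'$ are among $a_1,\dots,a_l$, then $t(a,j)<t(a',j')$ for all $j$ and $j'$.
\end{claim}

\begin{proof}
Let $t=t(a,j)$, $t'=t(a',j')$ and $h=a'-a$. Using the index $t$ in the definition of $Y_{a',j'}$ and the index $t'$ in the definition of $Y_{a,j}$, we get
$$ht\Lambda-\Gamma\leq Y_{a',j'}-Y_{a,j}\leq ht'\Lambda+\Gamma.$$
Hence $t\leq t'$. Walk along the cycle from $a$ to $a'$, using \eqref{eq:edge} for each edge, and changing the label at a cost of at most $\Gamma$ at each vertex. This shows that $Y_{a',j'}-Y_{a,j}$ is within $r\Gamma+\lambda$ of some $z\in Z$. If $t=t'$, then $|ht\Lambda-z|\leq(r+2)\Gamma<\Lambda/2$, which contradicts $t\in T$.
\end{proof}

Let $\delta_i=Y_{a_i,j_{i-1}}-Y_{a_i,j_i}$. Summing \eqref{eq:edge} around the cycle, we find that $\delta=\delta_1+\dots+\delta_l$ is within $\lambda$ of an element of $Z$. On the other hand, by the definition of $Y$, the number $\delta_i$ lies between
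$$(j_{i-1}-j_i)\,g_{t(a_i,j_i)}\qquad\text{and}\qquad(j_{i-1}-j_i)\,g_{t(a_i,j_{i-1})}.$$
In particular, $|\delta|\leq rkg_N\leq\Gamma/4$. We may assume that $a_1$ is the largest of $a_1,\dots,a_l$. Let $t^*$ be the smaller of $t(a_1,j_1)$ and $t(a_1,j_l)$. As $j_l\neq j_1$, we have $|\delta_1|\geq g_{t^*}$. By the claim, $|\delta_i|\leq kg_{t^*}/Q$ for every $i\neq1$. Thus
$$|\delta|\geq\Big(1-\frac{rk}{Q}\Big)g_{t^*}\geq\frac34\lambda Q=3n\lambda.$$
It follows that $Z$ has an element in $[\lambda,\Gamma]$, contradicting the choice of this interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Lemma \ref{lemma:construction} with some $N>pb$, and let $\cF$ be the family of all convex polytopes that meet $E_t$ for all but at most $b$ indices $t$. Any $p$ members of $\cF$ are crossed by one of the flats $E_t$, and $\cF$ cannot be pierced by $s$ flats of codimension $c+1$. By Lemma \ref{lemma:compact}, the same is true of some finite subfamily.
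\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:net}]
For $k=0$ there are no flats of codimension larger than $c=d$, so let $k\geq1$. Given $s$, apply Lemma \ref{lemma:construction} with some $N>b/(1-\varepsilon)$. Then $N-b\geq\varepsilon N$, so no $s$ flats of codimension $c+1$ form a weak $\varepsilon$-net for $E_1,\dots,E_N$. The same follows for every larger codimension, since such a flat is contained in one of codimension $c+1$.
\end{proof}

\end{document}
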